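# A short route from Hitchin systems to Calogero-Moser systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtubise and Markman realised the elliptic Calogero-Moser system of any root system as a Hitchin system for a non-reductive group $G$. We give a short proof. The relevant moduli space of framed $G$-bundles is the product of the configuration space with a vector space, and symplectic reduction removes the vector space. We also derive directly the two embeddings into Hitchin systems for $GL(N)$ and their Lax equations.

## 1. Introduction

An elliptic Calogero-Moser system is built from a root system and an elliptic curve. Let $\mathcal R$ be a root system of rank $r$, not necessarily reduced, whose roots are characters of an $r$-dimensional torus $H$ on which the Weyl group $W$ acts. We identify the Lie algebra $\mathfrak h$ with its dual by a $W$-invariant scalar product. Let $\Sigma=\mathbb C/\Lambda$ be an elliptic curve with origin $o$, and put
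$$A=\operatorname{Hom}(\mathbb C^*,H)\otimes\Sigma,\qquad A'=\{x\in A:\ \alpha(x)\neq0\text{ for all }\alpha\in\mathcal R\}.$$
The phase space is $T^*A'/W=(A'\times\mathfrak h)/W$, and the Hamiltonian is
$$CM=p\cdot p-\sum_{\alpha\in\mathcal R}c_\alpha^2\,\wp(\alpha(x)),\tag{1.1}$$
where the $c_\alpha$ are non-zero $W$-invariant constants.

The passage to general root systems is due to Olshanetsky and Perelomov [OP]. In type $A$, Krichever's Lax matrix [K] is the Higgs field of an $SL(N)$ Hitchin system with one pole [GN, Do]. For other types there are Lax pairs with spectral parameter [dP, BCS], but the semisimple group need not have a coadjoint orbit of the required dimension $2r$.

Hurtubise and Markman [HM] overcame this by changing the group. Let $N'=H\rtimes W$ act on $U=\bigoplus_{\alpha\in\mathcal R}\mathbb Ce_\alpha$, with $H$ acting on $e_\alpha$ by the character $\alpha$ and with $we_\alpha=e_{w\alpha}$. Their group is
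$$G=U\rtimes N'.$$
Extend the scalar product to $\mathfrak g=\mathfrak h\oplus U$ by $\langle\mathfrak h,U\rangle=0$ and $\langle e_\alpha,e_\beta\rangle=\delta_{\alpha,-\beta}$. This form is $N'$-invariant, and we use it to write elements of $\mathfrak g^*$ as elements of $\mathfrak h\oplus U$. Let $\mathcal M_G$ be the moduli space of $G$-bundles on $\Sigma$, framed at $o$, with trivial associated $W$-bundle and of degree zero. Their main result is the following.

**Theorem (1.2)** [HM]. *Let $C=\sum_\alpha c_\alpha e_\alpha\in\mathfrak g^*$.*

1. *The coadjoint orbit of $C$ is connected and has dimension $2r$.*
2. *The symplectic reduction of $T^*\mathcal M_G$ at $C$ is $T^*A'/W$ with its canonical symplectic form.*
3. *For each Higgs pair $(P,\phi)$ in the reduced space, $P$ has a canonical reduction to $N'$, so that $\langle\phi,\phi\rangle$ is defined. With $\zeta$ the Weierstrass zeta function,*
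$$\operatorname{res}_o\ \zeta(z)\langle\phi,\phi\rangle\,dz=CM.$$

They then map this system symplectically into Hitchin systems for $GL(N)$, recovering the Lax pairs of [dP] and [BCS]. This note proves the theorem and the statements about the two embeddings. The simplifications are these.

- In [HM], bundles are normalised by explicit cocycles, and canonical coordinates come from a formula for the symplectic form in a chosen splitting of the tangent bundle. We show instead that the relevant open part of $\mathcal M_G$ is the product $A'\times U$. Its cotangent bundle already has canonical coordinates, and the moment map equation becomes linear.
- In [HM], the Lax equations come from projecting and correcting a Hamiltonian vector field. Here both follow from one commutator identity.
- For the second embedding, [HM] relies on [BCS], where that identity is reduced to functional equations for the separate rank two root systems. Chalykh [Ch] later obtained the Lax pairs from the theory of elliptic Dunkl operators [BFV, EFMV]. We prove the identity by a local computation at a single wall, valid for all root systems, $BC_n$ included.

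Several ingredients are borrowed. The exclusion of degenerate bundles by the residue, and the canonical reduction to $N'$, appear as remarks at the end of [HM, 5.ii]. We make them the basis of the proof. The residue test in 6.i is also from [HM]. The method of 6.ii, showing that a quasi-periodic function of $x$ has no poles, is the one Buchstaber, Felder and Veselov [BFV] used for Dunkl operators.

The construction of [HM] has since been placed in the setting of parahoric torsors [KZ], and a different model, with Higgs fields on $\Sigma^r$, is given in [HN]. Like [HM], we do not construct the higher Hamiltonians inside the $G$-system; for these Hamiltonians see [EFMV, Ch].

Sections 2 and 3 recall standard facts on line bundles and Hitchin systems. Section 4 describes the coadjoint orbit, and Section 5 completes the proof of Theorem (1.2). Section 6 treats the embeddings.

## 2. Degree zero line bundles

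Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$, and put $\eta(\omega)=\zeta(z+\omega)-\zeta(z)$ for $\omega\in\Lambda$. We trivialise the canonical bundle by $dz$. Since $\zeta(z)=z^{-1}+O(z^3)$, the residue $\operatorname{res}_o\zeta f\,dz$ is the constant Laurent coefficient of $f$ whenever $f$ has at most a double pole.

For $t\in\mathbb C$, let $\mathcal L_t$ be the line bundle whose sections are the functions with
$$f(z+\omega)=e^{-\eta(\omega)t}f(z).$$
Its transition function from a disc about $o$ to $\Sigma-o$ is $e^{t\zeta(z)}$. The section $\sigma(t-z)/\sigma(z)$ has divisor $(t)-(o)$, so $t\mapsto\mathcal L_t$ identifies $\Sigma$ with $\operatorname{Pic}^0\Sigma$. In the same way, $A$ parametrises the $H$-bundles $E_x$ of degree zero, with transition functions $\exp(x\zeta(z))$.

**Lemma (2.1).** *If $t\in\Lambda$, every section of $\mathcal L_t(o)$ has residue zero. If $t\notin\Lambda$, then $H^0(\mathcal L_t)=H^1(\mathcal L_t)=0$, and the only section of $\mathcal L_t(o)$ with residue $1$ is*
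$$\rho(t,z)=\frac{\sigma(t-z)}{\sigma(t)\sigma(z)}.$$
*It satisfies*
$$\rho(t,z)\rho(-t,z)=\wp(z)-\wp(t).\tag{2.2}$$

*Proof.* The first assertions follow from the residue theorem and Riemann-Roch. The product in (2.2) is an elliptic function whose only pole is at $o$, with leading term $z^{-2}$. It is therefore $\wp(z)$ plus a constant, and it vanishes at $z=t$. ∎

The remaining formulas are needed only in Section 6. Write $\rho'=\partial\rho/\partial t$. From the definition and the symmetry $\rho(t,z)=-\rho(z,t)$,
$$\rho(-t,-z)=-\rho(t,z),\qquad \rho(t+\omega,z)=e^{-\eta(\omega)z}\rho(t,z),\qquad \rho(t,z)=-t^{-1}+O(1)\ \text{ as }t\to0.\tag{2.3}$$
Differentiating the periodic function $e^{t\zeta(z)}\rho(t,z)$ in $t$ shows that $\rho'+\zeta(z)\rho$ is a meromorphic section of $\mathcal L_t$. At $z=0$,
$$\rho(t,z)=z^{-1}-\zeta(t)+\tfrac12\big(\zeta(t)^2-\wp(t)\big)z+O(z^2).$$
Thus $\rho'$ is holomorphic there, with $\rho'(t,0)=\wp(t)$. By the duplication formula $(\zeta(2t)-2\zeta(t))^2=\wp(2t)+2\wp(t)$, the constant term of $\rho(t,2z)\rho(-2t,z)$ is
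$$\tfrac14\big(\zeta(2t)-2\zeta(t)\big)^2-\tfrac14\wp(2t)-\wp(t)=-\tfrac12\wp(t).\tag{2.4}$$

## 3. Hitchin systems with a pole

We recall the definition from [Ma], which makes sense for any complex Lie group $G$. A framed bundle is a pair $(P,f)$ with $f\in P_o$. Its first order deformations form the space $H^1(P(\mathfrak g)(-o))$. By Serre duality, a cotangent vector is a Higgs field $\phi\in H^0(P(\mathfrak g^*)(o))$. It pairs with a cocycle $v$ on a punctured disc about $o$ by
$$\operatorname{res}_o\ \phi(v)\,dz.\tag{3.1}$$
For a family with transition functions $T$, the cocycle is $v=T^{-1}\dot T$. We write $\theta$ for the canonical one-form of the cotangent bundle.

The group $G$ acts on the right on $f$. Moving $f$ by $\gamma\in\mathfrak g$ corresponds to a cocycle which is holomorphic at $o$ with value $\gamma$. By (3.1), the moment map $\mu$ is therefore the residue of $\phi$, read in the frame $f$.

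The *reduction at $C$* is $\mu^{-1}(C)/G_C$, where $G_C$ is the stabiliser of $C$. It carries the two-form induced by $d\theta$, understood in the orbifold sense at finite quotient singularities. Its points are the isomorphism classes of pairs $(P,\phi)$ with residue in the orbit of $C$.

**Lemma (3.2).** *Consider a family of framed Higgs pairs whose framed bundles are induced from framed bundles $E_x$ by a homomorphism $H\to G$. The restriction of $\phi$ to $\mathfrak h$ is a constant $p$, and $\theta=p\cdot dx$ on the family.*

*Proof.* The restriction is elliptic with at most one simple pole, so it is constant. All frames of $E_x$ are equivalent under $\operatorname{Aut}E_x=H$, so we may apply (3.1) with $v=\zeta(z)\dot x$. ∎

One can also frame over a finite set $D\ni o$ and allow simple poles on $D$. The formula $\theta=p\cdot dx$ still holds if the restriction of $\phi$ to $\mathfrak h$ is a constant $p$, because moving the frames of $E_x$ contributes only residues of that restriction.

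## 4. The group $G$ and its invariant orbit

We return to $G=U\rtimes N'$, with identity component $G_0=U\rtimes H$. For $a,u\in U$ put
$$j_a(u)=\sum_\alpha a_{-\alpha}u_\alpha\,\alpha\in\mathfrak h,$$
so that $\langle a,[y,u]\rangle=j_a(u)\cdot y$ for $y\in\mathfrak h$. Since $\operatorname{Ad}_{-u}y=y+[y,u]$ and $U$ is abelian, the coadjoint action of $u$ is
$$q+a\ \longmapsto\ \big(q+j_a(u)\big)+a\qquad(q\in\mathfrak h,\ a\in U).\tag{4.1}$$
Let $K=\ker j_C$, and let $Z\subset H$ be the finite subgroup on which all roots are trivial.

**Proposition (4.2).** *The orbit of $C$ is $\mathfrak h\times(H\cdot C)$, and $G_C=K\rtimes(Z\rtimes W)$.*

*Proof.* The group $W$ fixes $C$, and the stabiliser of $C$ in $H$ is $Z$. For $a\in H\cdot C$ the map $j_a$ is onto, because the roots span and no $a_\alpha$ vanishes. Both claims now follow from (4.1). ∎

This proves part 1 of Theorem (1.2).

## 5. The Hitchin system of $G$

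### 5.i. Framed bundles

Let $(P,f)\in\mathcal M_G$. The $W$-bundle $P/G_0$ is trivial, so the component $P_0$ of $P$ containing $f$ is a $G_0$-bundle. Degree zero means that $P_0/U\cong E_x$ for some $x\in A$. Let $\mathcal M'_G$ be the open set where $x\in A'$.

**Proposition (5.1).** *The map*
$$A'\times U\to\mathcal M'_G,\qquad(x,u)\mapsto(E_x\times_HG,\ e\,u),$$
*where $e$ is any point of $(E_x)_o$, is an isomorphism. In these coordinates, $v\in U$ and $n\in N'$ act by*
$$(x,u)\,v=(x,u+v),\qquad(x,u)\,n=(n^{-1}x,\ n^{-1}u),$$
*where $N'$ acts on $A'$ through $W$.*

*Proof.* Reductions of $P_0$ to $H$ are sections of $P_0/H$. This is a bundle of affine spaces, with fibre $G_0/H=U$, modelled on the vector bundle $\bigoplus_\alpha\mathcal L_{\alpha(x)}$. For $x\in A'$ that vector bundle has $H^1=0$, so a section exists, and $H^0=0$, so it is unique. The same holds in families, since both direct images vanish.

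Thus $P_0$ contains a unique $H$-subbundle $E$, and $E\cong E_x$. Write $f=eu$, with $e\in E_o$ and $u\in U$ uniquely determined. As $\operatorname{Aut}E=H$ is simply transitive on $E_o$, the assignment $(P,f)\mapsto(x,u)$ is a holomorphic inverse to our map.

The action of $v$ is clear. For $n$, we have $eun=(en)(n^{-1}un)$, and $en$ lies in the $H$-subbundle $En\cong E_{n^{-1}x}$. ∎

Each component of $P$ contains exactly one $H$-subbundle. Their union $EN'$ is the canonical reduction of $P$ to $N'$, and it does not depend on $f$.

### 5.ii. The symplectic quotient

First, $\mu^{-1}(C)$ lies over $\mathcal M'_G$. Indeed, by (4.1) the projection $\mathfrak g^*\to U$ is $G_0$-equivariant, with $G_0$ acting on the target through $H$. It sends $\phi$ to a section of $\bigoplus_\alpha\mathcal L_{\alpha(x)}(o)$. If $\mu=C$, every component of this section has non-zero residue, so $x\in A'$ by Lemma (2.1).

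By Proposition (5.1), $T^*\mathcal M'_G=T^*A'\times T^*U$, with coordinates $(x,p,u,a)$ and
$$\theta=p\cdot dx+\langle a,du\rangle.$$
An element $y+v\in\mathfrak h\oplus U$ fixes $x$ and moves $u$ with velocity $v-[y,u]$. Hence $\mu=a-j_a(u)$, and
$$\mu^{-1}(C)=\{a=C,\ j_C(u)=0\}=T^*A'\times K.$$
On this set $\theta=p\cdot dx+d\langle C,u\rangle$, so $d\theta=dp\wedge dx$.

Now divide by $G_C=K\rtimes(Z\rtimes W)$. The subgroup $K$ acts by translation on the factor $K$, with quotient $T^*A'$. On this quotient $Z$ acts trivially and $W$ acts in the usual way. The reduced space is therefore $T^*A'/W$, which proves part 2.

### 5.iii. The Hamiltonian

Represent a point of the reduced space by $(x,p,0,C)$. The framed bundle is then induced from $E_x$. The $\mathfrak h$-component of $\phi$ is $p$ by Lemma (3.2). The other components have residues $c_\alpha$, so Lemma (2.1) gives
$$\phi=p+\sum_\alpha c_\alpha\,\rho(\alpha(x),z)\,e_\alpha.\tag{5.2}$$
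By (2.2),
$$\langle\phi,\phi\rangle=p\cdot p+\sum_\alpha c_\alpha^2\big(\wp(z)-\wp(\alpha(x))\big).$$
The constant term at $z=0$ is $CM$. This completes the proof of Theorem (1.2). ∎

## 6. Embeddings and Lax pairs

Let $V=\mathbb C^N$ be a representation of $N'$, and let $\xi:\mathfrak h\to\operatorname{End}V$ be its differential. We assume
$$\operatorname{tr}\xi(v)\xi(v')=\kappa\,v\cdot v',\qquad\kappa\ne0.$$
For irreducible $\mathcal R$ this holds as soon as $H$ acts non-trivially. For reducible $\mathcal R$ and injective $\xi$, it fixes the relative scale of the scalar product on the factors. The Hamiltonian flow of $\frac12CM$ is
$$\dot x=p,\qquad\dot p=F(x):=\sum_{\alpha>0}c_\alpha^2\,\wp'(\alpha(x))\,\alpha.$$

Both embeddings send $(x,p)$ to the vector bundle $E_x(V)$ with a Higgs field
$$L=\xi(p)+X(x,z).$$
Here $X$ has no component of $H$-weight zero, and has at most simple poles on a fixed finite set $D\ni o$. We frame $E_x(V)$ over $D$ using frames of $E_x$; those at points other than $o$ are chosen locally in $x$. In both cases there will be a matrix $Y(x,z)$ such that
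$$\partial_vX=[\xi(v),Y]\qquad\text{for all }v\in\mathfrak h,\tag{6.1}$$
where $\partial_v$ differentiates in $x$.

**Lemma (6.2).** *The map $(x,p)\mapsto(E_x(V),L)$ pulls the symplectic form of $T^*\mathcal M_{GL(N)}$ back to $\kappa\,dp\wedge dx$. Given (6.1), the Lax equation $\dot L=[L,Y]$ holds along the flow if and only if*
$$[X,Y]=\xi(F).\tag{6.3}$$

*Proof.* We have $\operatorname{tr}(L\xi(v))=\kappa\,p\cdot v$, so $\theta$ pulls back to $\kappa\,p\cdot dx$ by Lemma (3.2) and the remark following it. By (6.1), $\dot L=\xi(F)+[\xi(p),Y]$, while $[L,Y]=[X,Y]+[\xi(p),Y]$. ∎

In particular the map is an immersion. The framed bundle determines $\lambda(x)\in\Sigma$ for each weight $\lambda$ of $V$, so the map is injective when these weights generate the character lattice. In both cases $L$ is $W$-equivariant, so the map descends to $T^*A'/W$ once the framings are forgotten.

### 6.i. The Lax pairs of d'Hoker and Phong

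Extend $\xi$ to an $N'$-equivariant linear map $\mathfrak g^*\to\operatorname{End}V$, sending $e_\alpha$ to a matrix $S_\alpha$ of weight $\alpha$. The shift operators of [HM] are of this kind. Let $L$ be the image of (5.2), and let $d(x)$ be a holomorphic matrix function of weight zero. Then $D=\{o\}$, and
$$X=\sum_\alpha c_\alpha\,\rho(\alpha(x),z)S_\alpha,\qquad Y=d(x)+\sum_\alpha c_\alpha\,\rho'(\alpha(x),z)S_\alpha$$
satisfy (6.1). By (2.2),
$$\operatorname{res}_o\zeta\operatorname{tr}L^2\,dz=\kappa\,p\cdot p-\sum_\alpha\operatorname{tr}(S_\alpha S_{-\alpha})\,c_\alpha^2\,\wp(\alpha(x)).$$
This equals $\kappa\,CM$ under the normalisation $\operatorname{tr}(S_\alpha S_{-\alpha})=\kappa$, which [HM] leaves implicit.

**Proposition (6.4).** *The Lax equation holds if and only if, for all $x$,*
$$\sum_{\alpha>0}c_\alpha^2\,\wp'(\alpha(x))\big([S_\alpha,S_{-\alpha}]-\xi(\alpha)\big)=0$$
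*and*
$$\Big[\sum_\alpha c_\alpha S_\alpha,\ \ d(x)+\sum_\alpha c_\alpha\,\wp(\alpha(x))S_\alpha\Big]=0.$$
*In that case the Calogero-Moser flow is carried, up to change of framing, to the Hitchin flow of $\frac12\operatorname{res}_o\zeta\operatorname{tr}\phi^2\,dz$.*

*Proof.* By the $t$-derivative of (2.2), the weight zero component of $[X,Y]$ is
$$\sum_{\alpha>0}c_\alpha^2\,\wp'(\alpha(x))[S_\alpha,S_{-\alpha}].$$
So the first condition is the weight zero part of (6.3).

By Section 2, $Y+\zeta X$ is a meromorphic section of $\operatorname{End}E_x(V)$, and hence so is $[X,Y]=[X,Y+\zeta X]$. The latter has at most a simple pole at $o$, whose residue is the commutator in the second condition. Its entries of weight $\lambda\neq0$ are sections of $\mathcal L_{\lambda(x)}(o)$. For generic $x$ they vanish exactly when their residues do. By continuity, the two conditions together are equivalent to (6.3).

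The Hitchin flow in question fixes the matrix of the Higgs field $\phi$ and moves the transition matrix by $T^{-1}\dot T=\zeta\phi$ [Hi, Ma]. Take $T=e^{\zeta\xi(x)}$. Change trivialisations on the disc and on $\Sigma-o$ by the solutions, starting at the identity, of
$$\dot g_0=g_0Y,\qquad\dot g_1=g_1T(Y+\zeta X)T^{-1}.$$
The Lax equation says that $\tilde L=g_0Lg_0^{-1}$ is constant in time. The new transition matrix $\tilde T=g_1Tg_0^{-1}$ satisfies
$$\tilde T^{-1}\dot{\tilde T}=g_0\big(Y+\zeta X+\zeta\xi(p)-Y\big)g_0^{-1}=\zeta\tilde L,$$
as required. ∎

These are the algebraic constraints reached in [HM, Section 6], together with the normalisation. Solutions for particular representations are given in [dP].

### 6.ii. The Lax pairs of Bordner, Corrigan and Sasaki

Now let $V$ have a basis permuted by $W$ and indexed by a finite $W$-invariant set of weights, integral on the coroots. Let $s_\alpha$ denote the matrix of the reflection in $\alpha$, and put $h_\alpha=\xi(\alpha^\vee)$. Then
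$$s_\alpha h_\alpha=-h_\alpha s_\alpha,\qquad[\xi(v),s_\alpha]=\alpha(v)\,h_\alpha s_\alpha.\tag{6.5}$$
Choose $W$-invariant constants $k_\alpha$ with
$$k_\alpha\big(k_\alpha+\tfrac12k_{2\alpha}\big)=\tfrac12(\alpha\cdot\alpha)\,c_\alpha^2,\tag{6.6}$$
where $k_{2\alpha}=0$ if $2\alpha\notin\mathcal R$. One solves for the longest roots first. Put
$$X=\sum_{\alpha>0}k_\alpha\,h_\alpha\,\rho(\alpha(x),zh_\alpha)\,s_\alpha,\qquad Y=\sum_{\alpha>0}k_\alpha\,\rho'(\alpha(x),zh_\alpha)\,s_\alpha.$$
On the kernel of $h_\alpha$ we read $h_\alpha\rho(t,zh_\alpha)$ as $0$ and $\rho'(t,zh_\alpha)$ as $\wp(t)$. Equation (6.1) follows from (6.5).

If $n=\lambda(\alpha^\vee)\ne0$, the root $\alpha$ contributes $k_\alpha n\rho(\alpha(x),nz)$ to the $(\lambda,s_\alpha\lambda)$ entry of $X$. Up to the factor $k_\alpha/c_\alpha$, this is the pull-back of the $\alpha$-component of $\phi\,dz$ under multiplication by $n$ on $\Sigma$. It is a section of $\mathcal L_{n\alpha(x)}$ with simple poles at the $n$-torsion points, which we include in $D$. So $L$ is the second embedding of [HM], with the normalising constants made explicit.

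**Proposition (6.7).** *For every such $V$, we have $\operatorname{res}_o\zeta\operatorname{tr}L^2\,dz=\kappa\,CM$, and the Lax equation holds.*

*Proof. The Hamiltonian.* The diagonal of $X$ is zero, and two distinct weights are exchanged by at most one reflection. Hence
$$\operatorname{tr}L^2=\kappa\,p\cdot p+\sum k_\alpha k_\beta\operatorname{tr}\big(h_\alpha h_\beta\,\rho(\alpha(x),zh_\alpha)\,\rho(-\beta(x),zh_\beta)\big),$$
summed over ordered pairs of proportional positive roots. By (2.2) and (2.4), the constant term of the sum is
$$-\sum_{\alpha>0}k_\alpha\big(k_\alpha+\tfrac12k_{2\alpha}\big)\,\wp(\alpha(x))\operatorname{tr}h_\alpha^2.$$
Since $\operatorname{tr}h_\alpha^2=4\kappa/(\alpha\cdot\alpha)$, the first claim follows from (6.6).

It remains to show that $\Delta=[X,Y]-\xi(F)$ vanishes. By continuity we may fix $z$ non-torsion in $\Sigma$. We regard $\Delta$ as a meromorphic function of $x\in\mathfrak h$. Its possible poles are the walls $\alpha(x)=\omega$, for $\alpha\in\mathcal R$ and $\omega\in\Lambda$.

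*Symmetries.* By (2.3), the summands of $X$ and $Y$ are unchanged under $\alpha\mapsto-\alpha$. So replacing $x$ by $wx$ conjugates $X$ and $Y$ by $w$. For a coroot $\nu$ and $\omega\in\Lambda$, put $\tau=e^{-\eta(\omega)z\xi(\nu)}$. Then
$$\tau s_\alpha\tau^{-1}=e^{-\eta(\omega)z\alpha(\nu)h_\alpha}s_\alpha,$$
so by (2.3), replacing $x$ by $x+\omega\nu$ conjugates $X$ and $Y$ by $\tau$. The matrix $\xi(F)$ obeys the same two rules, and therefore so does $\Delta$.

*Absence of poles.* Fix a wall, and write it as $\alpha(x)=\omega$ with $\omega\in\Lambda$ and $\alpha>0$ as short as possible. Put
$$t=\alpha(x)-\omega,\qquad h=h_\alpha,\qquad s=e^{-\eta(\omega)zh}s_\alpha,\qquad k=k_\alpha+\tfrac14k_{2\alpha}.$$
Then $s^2=1$ and $sh=-hs$. By the symmetries, the reflection $x\mapsto x-t\alpha^\vee$ in the wall conjugates $X$ and $Y$ by $s$.

Near a point lying on this wall and no other, only the terms of $\alpha$ and $2\alpha$ are singular. By (2.3),
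$$X=-\frac{k\,hs}{t}+X_0,\qquad Y=\frac{k\,s}{t^2}+Y_0,$$
with $X_0,Y_0$ holomorphic. The two polar terms themselves obey the reflection rule. Since $\partial_{\alpha^\vee}t=2$, they also satisfy (6.1) for $v=\alpha^\vee$. Hence $X_0,Y_0$ obey the reflection rule, and $\partial_{\alpha^\vee}X_0=[h,Y_0]$. This gives
$$\begin{aligned}
[X_0,s]&=\big(X_0(x)-X_0(x-t\alpha^\vee)\big)s=t\,[h,Y_0]s+O(t^2),\\
[hs,Y_0]&=\big(hY_0(x-t\alpha^\vee)-Y_0(x)h\big)s=[h,Y_0]s+O(t).
\end{aligned}$$
The poles of the two middle terms below therefore cancel:
$$[X,Y]=-\frac{k^2[hs,s]}{t^3}+\frac{k[X_0,s]}{t^2}-\frac{k[hs,Y_0]}{t}+[X_0,Y_0]=-\frac{2k^2h}{t^3}+O(1).$$
On the other hand, (6.6) gives $\xi(F)=\sum_{\beta>0}k_\beta(k_\beta+\frac12k_{2\beta})\wp'(\beta(x))h_\beta$. Its polar part along the wall is
$$-\big(k_\alpha^2+\tfrac12k_\alpha k_{2\alpha}+\tfrac1{16}k_{2\alpha}^2\big)\frac{2h}{t^3}=-\frac{2k^2h}{t^3}.$$
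Thus $\Delta$ is holomorphic outside a set of codimension two, and so on all of $\mathfrak h$.

*Vanishing.* Restrict the entry $\Delta_{\lambda\lambda'}$ to a line $x+\mathbb C\nu$, with $\nu$ a coroot. By the translation rule, it is a holomorphic section of $\mathcal L_{mz}$, where $m=(\lambda-\lambda')(\nu)\in\mathbb Z$. It is therefore zero if $m\neq0$ and constant if $m=0$. The coroots span $\mathfrak h$, so $\Delta$ is a constant diagonal matrix.

This matrix commutes with $W$, so it is scalar on the span of each $W$-orbit of basis vectors. That span is preserved by $X$ and $Y$, so $[X,Y]$ has trace zero on it. Each $h_\alpha$ also has trace zero there, by (6.5). The scalar is therefore zero. This proves (6.3), and Lemma (6.2) gives the Lax equation. ∎
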